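\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\hp}{\widehat{\varphi}}
\newcommand{\hs}{\widehat{\psi}}
\newcommand{\hF}{\widehat{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cf}{\mathbf{1}}

\begin{document}

\title[The decay threshold for wavelet expansions]
{The exact decay threshold for the convergence of wavelet expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every dilation matrix there is a wavelet set for which
the wavelet expansion of a generic continuous function diverges almost
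everywhere. We then determine how much decay prevents this on the line.
Let $\Phi$ be a regularly decreasing majorant for a scaling function and
its wavelet. If $\Phi$ is integrable, the wavelets form an unconditional
basis of $L^p(\R)$ for all $1<p<\infty$; no smoothness and no logarithmic
moment is needed. If $\Phi$ is not integrable, there is a smooth example
with majorant $\Phi$ whose expansions diverge almost everywhere, and which
is an unconditional basis of no $L^p(\R)$ with $p\neq2$. In particular,
the integrability hypothesis in the convergence theorem of Kelly, Kon and
Raphael is necessary as well as sufficient.
\end{abstract}

\maketitle

\section{Introduction}

The wavelet sets of X.~Dai and D.~Larson \cite{DL}, which exist for every
dilation matrix by their work with D.~Speegle \cite{DLS}, give the
simplest orthonormal wavelets from the Hilbert space point of view.
L.-H.~Lim, J.~Packer and K.~Taylor \cite{LPT} used a wavelet set $E$ to
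identify $L^2(\R^n)$ with $L^2(E\times\Z)$, and so to decompose the
wavelet representation. In their model, a partial sum of a wavelet
expansion is a truncation in the variable $\Z$, whichever set $E$ has been
chosen.

Another line of work asks whether wavelet expansions converge in senses
that the Hilbert space does not see, namely almost everywhere and
unconditionally in $L^p$. For smooth, rapidly decreasing wavelets both
hold \cite{Me}, and it was soon found that decay is enough. S.~Kelly,
M.~Kon and L.~Raphael \cite{KKR1,KKR2} proved almost everywhere
convergence whenever the scaling function has an integrable, radially
decreasing majorant; see also T.~Tao \cite{T}. Unconditional convergence
without smoothness was obtained by G.~Gripenberg \cite{G}. The weakest
decay hypothesis known to us is that of P.~Wojtaszczyk \cite{W}, who
requires the wavelet to have a bounded decreasing majorant $\Phi$ with
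\begin{equation}\label{eq log}
\int_0^\infty\Phi(t)\log(1+t)\,dt<\infty.
\end{equation}
W.~Pompe \cite{P} treated biorthogonal wavelets and general dilations.
All of these conditions are sufficient ones, and we know of no earlier
example of an orthonormal wavelet expansion which, summed scale by scale,
diverges on a set of positive measure.

Our aim is to produce such examples and to find the exact point at which
they cease to exist. Let $A$ be a \textbf{dilation matrix}, that is, an
$n\times n$ integer matrix whose eigenvalues all have modulus greater than
one, and put $B=A^T$. We write
$\widehat f(\xi)=\int f(x)e^{-2\pi i\ip{x}{\xi}}\,dx$. A \textbf{wavelet}
is a function $\psi$ for which the functions
\[
\psi_{j,k}(x)=|\det A|^{j/2}\psi(A^jx-k),\qquad j\in\Z,\ k\in\Z^n,
\]
form an orthonormal basis of $L^2(\R^n)$. The partial sums of the
expansion of $f$ are
\[
P_jf=\sum_{l<j}\sum_k\ip{f}{\psi_{l,k}}\psi_{l,k}.
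\]
We let $V_j$ be the range of $P_j$ and put $Q_j=P_{j+1}-P_j$. A
\textbf{wavelet set} is a measurable set $E$ which tiles $\R^n$, up to
null sets, both under translation by $\Z^n$ and under the powers of $B$.
Then $\hs=\cf_E$ defines a wavelet.

Now let $n=1$ and $A=2$. If the integer translates of $\varphi$ form an
orthonormal basis of $V_0$, then $\varphi$ is a \textbf{scaling function},
and we call $(\varphi,\psi)$ a \textbf{multiresolution pair}. By a
\textbf{gauge} we mean a function $\Phi:[0,\infty)\to(0,\infty)$ such that
\[
\eta(t)=(1+t)\Phi(t)\ \text{ is nonincreasing, and }\
\eta(2t)\geq c\,\eta(t)\ \text{ for some }c>0.
\]
The pair is \textbf{$\Phi$-bounded} if
$|\varphi(x)|+|\psi(x)|\leq C\Phi(|x|)$ for some $C$.

We prove that both kinds of convergence hold for all $\Phi$-bounded pairs
when $\Phi$ is integrable, and that both fail for a single $\Phi$-bounded
pair when it is not. For the gauges $(1+t)^{-1}\log^{-\gamma}(2+t)$ the
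condition is thus $\gamma>1$, whereas \eqref{eq log} requires $\gamma>2$.

The examples rest on the freedom one has in placing a wavelet set along
each dilation orbit. It allows us to choose the order in which the terms
of an arithmetic progression of frequencies enter the partial sums, so
that one wavelet imitates every rearrangement of the trigonometric system.
For the positive result, we show that wavelet coefficients characterize
Beurling's convolution algebra \cite{Be} under the sole assumption that
$\Phi$ is integrable. This replaces the summation of kernel tails over all
scales, which is where the logarithm in \eqref{eq log} comes from.

\section{Using wavelet sets to produce divergent expansions}

Let $X$ be the Banach space $C_0(\R^n)\cap L^1(\R^n)$, with norm
$\|f\|_\infty+\|f\|_1$. It embeds continuously in every $L^p(\R^n)$. Our
main theorem is the following.

\begin{theorem}\label{thm main}
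For a gauge $\Phi$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\int_0^\infty\Phi(t)\,dt<\infty$.
\item[(ii)] For every $\Phi$-bounded multiresolution pair and every
$f\in L^2(\R)$, $P_jf\to f$ almost everywhere as $j\to\infty$.
\item[(iii)] For every $\Phi$-bounded multiresolution pair and every
$f\in X$, the sequence $(P_jf(x))_{j\geq0}$ is bounded for all $x$ in some
set of positive measure.
\item[(iv)] For every $\Phi$-bounded multiresolution pair,
$\{\psi_{j,k}\}$ is an unconditional basis of $L^p(\R)$ for all
$1<p<\infty$.
\item[(v)] For every $\Phi$-bounded multiresolution pair, $\{\psi_{j,k}\}$
is an unconditional basis of $L^p(\R)$ for at least one
$p\in(1,\infty)\setminus\{2\}$.
\end{enumerate}
\end{theorem}

The implication (i)$\Rightarrow$(ii) is the theorem of Kelly, Kon and
Raphael quoted above. The rest will be proved in stages, and the proof
ends in Section~\ref{sec Lp}. In this section we isolate the mechanism of
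divergence, and we apply it first to wavelet sets.

\begin{theorem}\label{thm set}
For every dilation matrix there is a wavelet set whose wavelet has the
following two properties.
\begin{enumerate}
\item[(a)] For every $f$ in a dense $G_\delta$ subset of $X$,
$\limsup_{j\to\infty}|P_jf(x)|=\infty$ almost everywhere.
\item[(b)] For $1<p<\infty$ and $p\neq2$, $P_0$ is unbounded in the norm
of $L^p(\R^n)$.
\end{enumerate}
\end{theorem}

We need a finite form of the classical theorem on divergent rearrangements
of Fourier series, due to Kolmogorov and Zahorski and, for continuous
functions, to Olevskii. The tree argument that we include goes back to the
work of Ul'yanov and Olevskii on the Haar system; see \cite{O}. We write
$\T=\R/\Z$. For $q(t)=\sum_{k=1}^Na_ke^{2\pi ikt}$ and a permutation
$\sigma\in S_N$, put
\[
q_r(t)=\sum_{\sigma(k)\leq r}a_ke^{2\pi ikt},\qquad1\leq r\leq N.
\]

\begin{proposition}\label{prop trig}
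For each $\varepsilon>0$ there are $N$, $q$ and $\sigma$ such that
$\|q\|_\infty\leq1$ and the set
$\{t\in\T\mid\max_r|q_r(t)|\leq1/\varepsilon\}$ has measure less than
$\varepsilon$.
\end{proposition}

\begin{proof}
Fix a large integer $a$. Consider the torus with one coordinate $t_w$ for
each word $w$ of length less than $a^3$ in the letters $\pm1$, and put
$s_w=\operatorname{sgn}\sin2\pi t_w$. Starting at the empty word and
always passing from $w$ to $ws_w$, we obtain a path whose $a^3$ letters
are independent random signs. Let $h_w=s_w$ if $w$ lies on the path and
all partial sums of the letters of $w$ have modulus less than $a^2$. Let
$h_w=0$ otherwise. Then $\sum_wh_w$ is a stopped random walk, of modulus
at most $a^2$. A character in the spectrum of $h_w$ involves $t_w$, and
otherwise only coordinates indexed by prefixes of $w$. So the $h_w$ have
disjoint spectra.

Order the words so that each $w$ follows all words beginning with $w(-1)$
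and precedes all words beginning with $w(+1)$. At each point, the terms
equal to $1$ then precede those equal to $-1$. By Kolmogorov's inequality,
the walk reaches modulus $a^2$ with probability at most $1/a$. Outside
this event, some partial sum of $a^{-2}\sum_wh_w$ is therefore at least
$(a-1)/2$.

Convolve all the $h_w$ with one Fej\'er kernel of high order. This keeps
the spectra disjoint, keeps the bound on the sum, and changes each $h_w$
arbitrarily little in $L^2$. Next number the words $i(w)=1,2,\dots$ and
substitute $t_w=M^{i(w)}t$. For large integers $M$ the spectra remain
disjoint, and the distribution of $(M^{i(w)}t)_w$ tends weakly to Haar
measure. Multiplying by a character to make all frequencies positive, we
obtain $q$ and $\sigma$.
\end{proof}

We say that a wavelet \textbf{realizes} $\sigma\in S_N$ if there are
$\xi_0\in\R^n$, $v\neq0$, neighborhoods $U_k$ of the points $\xi_0+kv$,
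and integers $j_1,\dots,j_N$ with the following property. Whenever
$h\in L^2$ and $\widehat h$ is supported in $U_k$,
\[
P_{j_r}h=h\quad\text{if }\sigma(k)\leq r,\qquad
P_{j_r}h=0\quad\text{if }\sigma(k)>r.
\]

\begin{proposition}\label{prop real}
A wavelet which realizes every permutation in every $S_N$ has properties
{\rm(a)} and {\rm(b)}.
\end{proposition}

\begin{proof}
Fix $q$, $\sigma$ and a nonzero Schwartz function $w$ with $\widehat w$
compactly supported. Put
\[
g_s(x)=w(x)\sum_{k=1}^Na_ke^{2\pi i\ip{B^s(\xi_0+kv)}{x}}.
\]
For large $s$, the $k$th term has spectrum in $B^sU_k$. Since $P_{j+s}$ is
the conjugate of $P_j$ by dilation by $A^s$, we have
\begin{equation}\label{eq transfer}
|P_{j_r+s}\,g_s(x)|=|w(x)|\,|q_r(\ip{B^sv}{x})|.
\end{equation}
Also $|B^sv|\to\infty$, so by the Riemann--Lebesgue lemma
$\int u(x)G(\ip{B^sv}{x})\,dx\to\int u\int_\T G$ for $u\in L^1(\R^n)$ and
$G\in C(\T)$.

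If $P_0$ were bounded in $L^p$, all the $P_j$ would have the same norm
$C$. Letting $s\to\infty$ in \eqref{eq transfer} would give
$\|q_r\|_p\leq C\|q\|_p$ for all $q$, $\sigma$ and $r$. But the
trigonometric system is unconditional in $L^p(\T)$ only for $p=2$. This
proves (b).

For an integer $R\geq1$ let $\Omega=[-R,R]^n$, and let $\mathcal U_R$ be
the set of $f\in X$ for which
\[
\bigl|\{x\in\Omega\mid\textstyle\sup_{j\geq0}|P_jf(x)|\leq R\}\bigr|<1/R.
\]
If $f\in\mathcal U_R$, the same inequality holds with the supremum taken
over a suitable finite set of $j$ and with a threshold slightly larger
than $R$. Since each $P_j$ is continuous on $L^2$, $\mathcal U_R$ is open.

To see that $\mathcal U_R$ is dense, choose $w$ with $|w|\geq1$ on
$\Omega$, and take $q$ and $\sigma$ from Proposition~\ref{prop trig}. Then
$\|g_s\|_X\leq\|w\|_X$. For large $s$ we have
$\sup_{j\geq0}|P_jg_s|>1/\varepsilon$ on $\Omega$, outside a set of
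measure at most $\varepsilon|\Omega|$. Let $f\in X$. At a point $x$ where
the last inequality holds, the numbers $t$ with
$\sup_{j\geq0}|P_j(f+tg_s)(x)|\leq R$ lie in an interval of length
$2R\varepsilon$. By Fubini's theorem there is $t\in[0,\sqrt\varepsilon]$
for which the set of $x\in\Omega$ with
$\sup_{j\geq0}|P_j(f+tg_s)(x)|\leq R$ has measure at most
$(\varepsilon+2R\sqrt\varepsilon)|\Omega|$. For small $\varepsilon$,
$f+tg_s$ lies in $\mathcal U_R$ and is close to $f$. By Baire's theorem,
$\bigcap_R\mathcal U_R$ is the set required in (a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm set}]
We use Theorem~1 of \cite{DLS}, which gives the following. Suppose that
$C$ and $F$ are bounded measurable sets, that $C$ contains a neighborhood
of $0$, and that $F$ has nonempty interior and is bounded away from $0$.
Then some measurable set is both $\Z^n$-translation congruent to $C$ and
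$B$-dilation congruent to $F$.

Let $C_0=[-\frac12,\frac12)^n$. Choose an open ellipsoid $\mathcal E$
centered at $0$ with $\overline{\mathcal E}\subseteq B\mathcal E$, so that
$F_0=B\mathcal E\setminus\mathcal E$ tiles under dilation. For all $N$ and
all $\sigma\in S_N$, choose pairwise disjoint open balls
$D_\sigma\subseteq F_0$, all missing one fixed ball in $F_0$. Also choose
pairwise disjoint open balls $O_{\sigma,k}\subseteq C_0$, $1\leq k\leq N$,
all missing one fixed neighborhood of $0$.

Fix $\sigma$ and a progression $\xi_0+kv$, $1\leq k\leq N$, in $D_\sigma$,
with $v\neq0$. Put $r_k=M(N+1-\sigma(k))$, where $M$ is a large integer.
Taking the indices $k$ in order of increasing $r_k$, add to $\xi_0$ a
vector in $B^{-r_k}[0,1)^n$ which makes $B^{r_k}(\xi_0+kv)$ congruent
modulo $\Z^n$ to the center of $O_{\sigma,k}$. The later corrections move
this point by at most $\sqrt n\sum_{i\geq1}\|B^{-iM}\|$, and the same
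number bounds the total change in $\xi_0$. So for large $M$ the corrected
points $\xi_0+kv$ have disjoint neighborhoods
$U_{\sigma,k}\subseteq D_\sigma$ such that $B^{r_k}U_{\sigma,k}$ lies in
an integer translate of $O_{\sigma,k}$.

Let $E_1$ be the union of all the sets $B^{r_k}U_{\sigma,k}$. It is
translation congruent to a subset $C_1$ of $\bigcup O_{\sigma,k}$ and
dilation congruent to $F_1=\bigcup U_{\sigma,k}$. Apply the quoted theorem
to $C_0\setminus C_1$ and $F_0\setminus F_1$ to get a set $E_2$. Then
$E=E_1\cup E_2$ is a wavelet set. Its projection $P_j$ multiplies Fourier
transforms by the characteristic function of $\bigcup_{l<j}B^lE$, and
$U_{\sigma,k}\subseteq B^{-r_k}E$. Thus $\sigma$ is realized with
$j_r=1-M(N+1-r)$, and Proposition~\ref{prop real} applies.
\end{proof}

\section{Divergent expansions for wavelets with prescribed decay}

From now on we work on the line with $A=2$, and the letter $n$ is free for
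other uses. We write $a\lesssim b$ for $a\leq Cb$, and $a\approx b$ when
also $b\lesssim a$.

\begin{theorem}\label{thm decay}
If the gauge $\Phi$ is not integrable, there is a $\Phi$-bounded
multiresolution pair of real-valued $C^\infty$ functions with properties
{\rm(a)} and {\rm(b)}.
\end{theorem}

The sharp edges of a wavelet set spoil the decay of its wavelet. We shall
move frequencies by a gradual rotation instead, in the spirit of the
interpolation of wavelets in \cite{DL}. The divergence of $\int\Phi$ lets
us spread a quarter turn over so many scales that it costs almost nothing
at any one of them.

\begin{proposition}\label{prop spike}
Suppose that $\Phi$ is not integrable, and let $0<\delta<1$. There is an
even $C^\infty$ function $\beta:\R\to[0,\pi/2]$, supported in
$[-\delta,\delta]$ and equal to $\pi/2$ near $0$, such that the inverse
Fourier transforms of $\sin\beta$ and $\cos\beta-1$ are bounded in modulus
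by $C\delta\,\Phi(|x|)$. Here $C$ depends only on $\Phi$.
\end{proposition}

\begin{proof}
Fix an even smooth $b:\R\to[0,1]$, supported in $[-1,1]$ and equal to $1$
on $[-\frac12,\frac12]$. Since $\sum_n\eta(2^n)=\infty$, we can choose
$n_0\leq n_1$ and $0<\kappa\leq\delta$ with $2^{-n_0}\leq\delta$ and
$\kappa\sum_{n=n_0}^{n_1}\eta(2^n)=\pi/2$. Put
\[
\beta(\xi)=\kappa\sum_{n=n_0}^{n_1}\eta(2^n)\,b(2^n\xi),
\]
and let $u$ be $\sin\beta$ or $\cos\beta-1$. Only the terms with
$\frac12\leq2^n|\xi|\leq1$ contribute to the derivatives of $\beta$. As
$\eta$ is bounded, the chain rule gives
\[
|u^{(r)}(\xi)|\leq C_r\,\delta\,\eta(1/|\xi|)\,|\xi|^{-r},\qquad r\geq1.
\]
The required bound is clear for $|x|\leq1$. Since $u$ is even, so is its
inverse transform, which for $x\geq1$ equals
\[
-\frac1{\pi x}\int_0^\infty u'(\xi)\sin(2\pi x\xi)\,d\xi.
\]
Insert the partition of unity formed by $b(x\xi)$ and the functions
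$b(2^{-l}x\xi)-b(2^{1-l}x\xi)$, $l\geq1$. The first piece of the integral
is $\lesssim\delta\eta(x)$, because $|\sin(2\pi x\xi)|\leq2\pi x\xi$ and
$\eta$ is nonincreasing. After $r$ integrations by parts, the $l$th piece
is
\[
\lesssim\delta\,\eta(2^{-l}x)\,2^{-lr}\leq\delta\,\eta(x)\,(c2^r)^{-l}.
\]
Choose $r$ with $c2^r\geq2$ and sum over $l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm decay}]
We start with a Meyer filter. Let $m_0:\T\to[0,1]$ be smooth and even,
equal to $1$ for $|\xi|\leq0.225$ and to $0$ for
$0.275\leq|\xi|\leq0.5$, with $m_0(\xi)^2+m_0(\xi+\frac12)^2=1$. Its
scaling function is given by $\hp_0(\xi)=m_0(\xi/2)\cf_{[-1,1]}(\xi)$.
This function is smooth, equals $1$ for $|\xi|\leq0.45$, and vanishes for
$|\xi|\geq0.55$.

For every $N$ and every $\sigma\in S_N$, choose an arithmetic progression
of length $N$ in $(0.3,0.4)$, placing different progressions in disjoint
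open intervals. List all the points as $\xi_1,\xi_2,\dots$. If $\xi_i$ is
the $k$th point of the progression for $\sigma$, put $n_i=\sigma(k)+2$.
Let
\[
\zeta_i=2^{-n_i}\xi_i,\qquad J_i=[\zeta_i-\delta_i,\zeta_i+\delta_i],
\]
where $0<\delta_i\leq2^{-i-n_i^2}$ is so small that the intervals
$2^{n_i}J_i$ are disjoint subsets of $(0.3,0.4)$. Then
$S=\bigcup_i\pm J_i$ lies in $(-0.05,0.05)$ and meets each orbit
$\{2^l\xi\mid l\in\Z\}$ at most once. Let $\beta_i$ be given by
Proposition~\ref{prop spike} with $\delta=\delta_i$, and put
\[
\alpha_i(\xi)=\beta_i(\xi-\zeta_i)+\beta_i(\xi+\zeta_i),\qquad
\alpha=\sum_i\alpha_i.
\]
Define an even function $m:\T\to[0,1]$ by
\[
m(\zeta)=\cos\alpha(\zeta),\qquad m(\zeta+\tfrac12)=\sin\alpha(\zeta)
\qquad(|\zeta|\leq0.05),
\]
and $m=m_0$ elsewhere. Put $\hp(\xi)=\prod_{j\geq1}m(2^{-j}\xi)$. Since
$m(\xi)^2+m(\xi+\frac12)^2=1$, the sum of
$\prod_{j=1}^lm(2^{-j}(\xi+k))^2$ over any $2^l$ consecutive integers $k$
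is $1$. Hence
\begin{equation}\label{eq sub}
\sum_k\hp(\xi+k)^2\leq1.
\end{equation}

We now compute $\hp$. Call $\xi$ \emph{exceptional} if $\xi=2^s\zeta$ with
$\zeta\in\pm J_i$ and $1\leq s\leq n_i$. Such a point has $|\xi|<0.4$,
determines $i$ and $s$, and does not lie in $S$. If $|\xi|\leq0.55$ and
$\xi$ is not exceptional, then $m=m_0$ at all the points $2^{-j}\xi$,
$j\geq1$, so that $\hp(\xi)=\hp_0(\xi)$. On a coset of $\Z$ with no
exceptional point, these values already give equality in \eqref{eq sub},
and therefore $\hp=\hp_0$ on the whole coset.

Suppose that $\xi=2^s\zeta$ is exceptional. We have $m(2^l\zeta)=1$ for
all integers $l<n_i$ other than $0$. Therefore
\[
\hp(\xi)=\cos\alpha(\zeta),\qquad
\hp(\xi\pm2^{s-1})=\sin\alpha(\zeta)\,\hp_0(\zeta\pm\tfrac12).
\]
The squares of these three numbers add up to $1$, so $\hp$ vanishes on the
rest of the coset. Thus equality always holds in \eqref{eq sub}, and
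\begin{equation}\label{eq formula}
\hp(\xi)=\hp_0(\xi)+\sum_i\sum_{s=1}^{n_i}u_i(2^{-s}\xi),
\end{equation}
where
\[
u_i(\xi)=\cos\alpha_i(\xi)-1
+\hp_0(\xi)\sum_\pm\sin\alpha_i(\xi\pm\tfrac12).
\]
Moreover $\hp(2\xi)=m(\xi)\hp(\xi)$, and for each $\xi$ we have
$\hp(2^{-j}\xi)=1$ when $j$ is large. These two facts and equality in
\eqref{eq sub} imply that $\varphi$ is a scaling function
\cite[Chapter~7]{HW}. Its wavelet is given by
$\hs(2\xi)=e^{-2\pi i\xi}m(\xi+\frac12)\hp(\xi)$, and both functions are
real.

Next we check the decay. The doubling property gives
$\Phi(|x-y|)\lesssim(1+|y|)^r\Phi(|x|)$ for some $r$. So a bound by a
multiple of $\Phi$ survives convolution with a Schwartz function or with a
rapidly decreasing sequence. By Proposition~\ref{prop spike}, the inverse
transform of $u_i$ is $\lesssim\delta_i\Phi(|x|)$, and that of
$u_i(2^{-s}\cdot)$ is $\lesssim2^s\delta_i\Phi(|x|)$. Since
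$\sum_i2^{n_i}\delta_i<\infty$, \eqref{eq formula} gives
$|\varphi(x)|\lesssim\Phi(|x|)$.

The function $(m-m_0)(\xi+\frac12)$ vanishes outside $S+\frac12\Z$. This
set contains no exceptional point, so $\hp=\hp_0$ on it. Hence
\[
m(\xi+\tfrac12)\hp(\xi)=m_0(\xi+\tfrac12)\hp(\xi)
+\hp_0(\xi)\sum_i\Bigl(\sin\alpha_i(\xi)
+\sum_\pm\bigl(\cos\alpha_i(\xi\pm\tfrac12)-1\bigr)\Bigr),
\]
and the same reasoning gives $|\psi(x)|\lesssim\Phi(|x|)$. The terms of
\eqref{eq formula} with index $i$ are supported in a subset of
$[-2^{n_i},2^{n_i}]$ of measure $\lesssim2^{n_i}\delta_i$. So all moments
of $\hp$ and $|\hs|$ are finite, and $\varphi$ and $\psi$ are $C^\infty$.

Finally, on a neighborhood $U$ of $\xi_i$ we have
$\alpha(2^{-n_i}\xi)=\pi/2$. There $\hp(2^{-j}\xi)$ equals $0$ for
$0\leq j<n_i$ and equals $1$ for $j\geq n_i$. Let $\widehat h$ be
supported in $U$. From \eqref{eq sub} and the formula
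\begin{equation}\label{eq proj}
\widehat{P_jh}(\xi)=\hp(2^{-j}\xi)\sum_k\widehat h(\xi+2^jk)\,
\overline{\hp(2^{-j}\xi+k)},
\end{equation}
we get $P_jh=0$ in the first case and $P_jh=h$ in the second. So every
$\sigma$ is realized, with $j_r=r+2$, and Proposition~\ref{prop real}
applies.
\end{proof}

\section{Wavelet coefficients and the Beurling algebra}

In this section and the next, $\Phi$ is an integrable gauge and
$(\varphi,\psi)$ is a $\Phi$-bounded multiresolution pair. Constants may
depend on both. Put $\eta_n=\eta(2^n)$, so that $\sum_n\eta_n<\infty$.
Replacing $\eta(t)$ by $\sup_{s\leq t}\eta(s)((1+s)/(1+t))^{1/4}$, which
defines a larger integrable gauge, we may assume that
$\eta_{n+1}\geq2^{-1/4}\eta_n$. By doubling and integrability, the
convolution of $\Phi(|\cdot|)$ with itself, over $\R$ or over a coset of
$\Z$, is $\lesssim\Phi(|\cdot|)$. It follows that $P_j$, and each operator
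\[
Q_j^\epsilon f=\sum_k\epsilon_{j,k}\ip{f}{\psi_{j,k}}\psi_{j,k},
\qquad\epsilon_{j,k}=\pm1,
\]
has a kernel bounded by $C\Phi^{(j)}(x-y)$, where
$\Phi^{(j)}(x)=2^j\Phi(2^j|x|)$.

Let $I_0=[-1,1]$ and $I_n=\{2^{n-1}<|x|\leq2^n\}$ for $n\geq1$. For a
finite positive measure $\nu$ on $\R$, put
\[
[\nu]=\sum_{n\geq0}2^{n/2}\nu(I_n)^{1/2},\qquad
\omega_n(\nu)=\sup_{|\theta|\leq2^{-n}}
\Bigl(\int|e^{2\pi i\theta x}-1|^2\,d\nu(x)\Bigr)^{1/2}.
\]
Taking $\theta=2^{-n-1}$ shows that $\nu(I_n)^{1/2}\leq\omega_n(\nu)$ for
$n\geq1$. Conversely,
$\omega_n(\nu)\lesssim\sum_k\min(1,2^{k-n})\nu(I_k)^{1/2}$. Hence
\begin{equation}\label{eq besov}
[\nu]\approx\nu(\R)^{1/2}+\sum_{n\geq1}2^{n/2}\omega_n(\nu).
\end{equation}
The \textbf{Beurling algebra} $\BB$ consists of the $F\in L^2(\R)$ for
which $\|F\|_\BB=[\,|F|^2dx\,]$ is finite. For a function $G$ on $\R$ or
$\T$ we also write
\[
\omega_n(G)=\sup_{|\theta|\leq2^{-n}}\|G(\cdot+\theta)-G\|_2,
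\]
so that $\omega_n(|F|^2dx)=\omega_n(\hF)$. Since
$\|F\|_1\lesssim\|F\|_\BB$, \eqref{eq besov} shows that
$\|F*G\|_\BB\lesssim\|F\|_\BB\|G\|_\BB$. Now $\Phi(|\cdot|)\in\BB$, and
$\Phi^{(j)}(x)\lesssim\Phi(|x|)$ for $j\geq0$ and $|x|\geq1$. Also,
translations by at most $1$ are uniformly bounded on $\BB$. Therefore
\begin{equation}\label{eq single}
\bigl\|\Phi^{(j)}*|F|\bigr\|_\BB\lesssim\|F\|_\BB,\qquad j\geq0.
\end{equation}

We record the size and position of the wavelet coefficients of $F$ in the
measure
\[
\nu_F=\sum_{j,k}|\ip{F}{\psi_{j,k}}|^2\,\delta_{2^{-j}k}.
\]

\begin{theorem}\label{thm B}
There is $L\geq0$ such that $\|F\|_\BB\approx[\nu_F]$ for all $N>L$ and
all $F\in\BB\cap(V_N\ominus V_L)$, with constants independent of $N$.
\end{theorem}

For such $F$ we know at least that $[\nu_F]$ is finite. This follows from
\eqref{eq single}, because
$2^{j/2}|\ip{F}{\psi_{j,k}}|\lesssim(\Phi^{(j)}*|F|)(x)$ for
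$|x-2^{-j}k|\leq2^{-j}$, and only finitely many $j$ occur. In view of
\eqref{eq besov}, our task is to show that modulating $F$ has nearly the
same effect as modulating its coefficients.

For a continuous function $G$ on $\R$, put
\[
G^*(\xi)=\sup_{|\theta|\leq1}|G(\xi+\theta)|.
\]
We have $G^*(\xi)^2\lesssim\int_{\xi-1}^{\xi+1}(|G|^2+|GG'|)$ for smooth
$G$. So if $G$ has spectrum in $[-2^n,2^n]$, $n\geq0$, then
\begin{equation}\label{eq bern}
\|G^*\|_2\lesssim2^{n/2}\|G\|_2,
\end{equation}
the norms being taken over $\R$, or over a period if $G$ is periodic. In
particular $\|\hF^*\|_2\lesssim\|F\|_\BB$. Applying this to $\varphi$, we
see that $\sum_k\sup_{[k,k+1]}|\hp|^2<\infty$. Thus
$\xi\mapsto(\hp(\xi+k))_k$ is a continuous map into the unit sphere of
$l^2(\Z)$.

Define the filters $m$ and $\mu$ on $\T$ by
\[
\hp(2\xi)=m(\xi)\hp(\xi),\qquad\hs(2\xi)=\mu(\xi)\hp(\xi),
\]
and put $\widetilde m=m(\cdot+\frac12)$. We recall from \cite{HW} that
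$|\hp(0)|=1$ and that the matrix with rows $(m,\widetilde m)$ and
$(\mu,\mu(\cdot+\frac12))$ is unitary. If $\Delta$ is its determinant,
then
\begin{equation}\label{eq filter}
\mu=-\Delta\,\overline{\widetilde m},\qquad|m|^2+|\mu|^2=1,\qquad
\sum_j|\hs(2^{-j}\xi)|^2\leq1.
\end{equation}
The last inequality follows by telescoping
$|\hs(2\xi)|^2=|\hp(\xi)|^2-|\hp(2\xi)|^2$.

Let $\DD$ denote the class of bounded continuous functions $G$, on $\R$ or
on $\T$, with $\omega_n(G)\lesssim2^{-n/2}\eta_n$. It contains $\hp$, $m$
and $\mu$. Indeed, $\varphi$ and the Fourier coefficients of $m$ and $\mu$
are $\lesssim\Phi$, and
\[
\sum_{k\geq0}\min(1,4^{k-n})\,2^{-k}\eta_k^2\lesssim2^{-n}\eta_n^2.
\]
The class $\DD$ is closed under products and under composition with
Lipschitz functions. So there is a unimodular $u\in\DD$ on $\T$ with
$u\hp>0$ near $0$. For the rest of this section we replace $\hp$ by
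$u\hp$. This changes none of $\psi$, $P_j$ and $|\hp|$, and $\hp$, $m$,
$\mu$ and $\Delta$ still belong to $\DD$. (For $\hp$, use
$\sum_k|\hp(\xi+k)|^2=1$.)

Choose an odd integer $\kappa$ with $\hp(\kappa/2)\neq0$. Then fix a power
of two $\delta\leq1/16$ so small that for $|\xi|\leq4\delta$
\[
\hp(\xi)\geq\tfrac12,\qquad m(\xi)\geq\tfrac12,\qquad
|\hp(\xi+\kappa/2)|\geq\tfrac12|\hp(\kappa/2)|.
\]
The next estimate is where the decay of the scaling function is essential.
The values of the high-pass filter at all small scales reappear as
disjoint pieces of the single function $\hp$, so they can be summed over
the scales without loss.

\begin{proposition}\label{prop leak}
Let $G$ be $\widetilde m$ or $\mu$. Then
$\sum_{s\geq0}\sup_{|\xi|\leq4\delta}|G(2^{-s}\xi)|^2<\infty$, and for
$|\theta|\leq2^{-n}\leq\delta$,
\[
\sum_{s\geq0}\int_{-\delta}^{\delta}
|G(2^{-s}(\xi+\theta))-G(2^{-s}\xi)|^2\,d\xi\lesssim2^{-n}\eta_n^2.
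\]
\end{proposition}

\begin{proof}
The terms with $s=0$ are controlled because $G\in\DD$. For $s\geq1$ and
$|\xi|\leq4\delta$, iterating the refinement equation $s$ times at
$\xi+2^{s-1}\kappa$ gives
\[
\widetilde m(2^{-s}\xi)=\hp(\xi+2^{s-1}\kappa)\,
\frac{\hp(2^{1-s}\xi)}{\hp(\xi)\,\hp(2^{-s}\xi+\kappa/2)}.
\]
By \eqref{eq filter}, $G(2^{-s}\xi)$ is therefore a product
$Y_s(\xi)R_s(\xi)$, where $Y_s$ is $\hp(\cdot+2^{s-1}\kappa)$ or its
conjugate and the $R_s$ are uniformly bounded. The intervals
$2^{s-1}\kappa+[-4\delta,4\delta]$ are centered at distinct integers, so
\[
\sum_s\sup_{|\xi|\leq4\delta}|Y_s(\xi)|^2<\infty,\qquad
\sum_s\int_{-\delta}^\delta|Y_s(\cdot+\theta)-Y_s|^2\leq\omega_n(\hp)^2.
\]
Each $R_s$ is a fixed Lipschitz function of at most four terms
$H(2^{-l}\xi+a)$, with $H$ equal to $\hp$ or $\Delta$ and $l\geq0$. The
increment of such a term has squared $L^2[-\delta,\delta]$ norm at most
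$2^l\omega_{n+l}(H)^2\lesssim2^{-n}\eta_n^2$. Hence
$\int_{-\delta}^\delta|R_s(\cdot+\theta)-R_s|^2\lesssim2^{-n}\eta_n^2$,
uniformly in $s$. Both assertions follow.
\end{proof}

For $G$ any of $\hp$, $\hs$, $m$, $\widetilde m$, $\mu$, write
$G_j(\xi)=G(2^{-j}\xi)$, and let $G_j^*$ mean $(G_j)^*$. We split the
period $T_j=[-2^{j-1},2^{j-1})$ into a part near zero and its complement:
\[
Z_j=[-\delta2^j,\delta2^j),\qquad H_j=T_j\setminus Z_j.
\]
Let $L$ satisfy $\delta2^L\geq1$. Until $L$ is fixed at the end of this
section, no constant depends on $L$ or $N$. Rescaling the first assertion
of Proposition~\ref{prop leak} by the least $j$ in the sum, we find that
for all $\xi$,
\begin{equation}\label{eq leak1}
\sum_{j\geq L:\ \xi\in Z_j}\mu_j^*(\xi)^2\lesssim1.
\end{equation}

For $F\in V_N$ there are $2^j$-periodic functions $c_j$ and $d_j$ with
$\widehat{P_jF}=c_j\hp_j$ and $\widehat{Q_jF}=d_j\hs_j$. Their norms in
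$L^2(T_j)$ are $\|P_jF\|_2$ and $\|Q_jF\|_2$, and
\[
d_j(\xi)=2^{-j/2}\sum_k\ip{F}{\psi_{j,k}}e^{-2\pi i2^{-j}k\xi}.
\]
The identity $P_j=P_{j-1}+Q_{j-1}$ becomes
\begin{equation}\label{eq rec}
c_j=m_jc_{j-1}+\mu_jd_{j-1}.
\end{equation}
When $\hF$, $c_L$ and the $d_j$ with $j\geq L$ are continuous, put
\begin{gather*}
\NN^2=\int_\R(\hF^*)^2+\int_{T_L}(c_L^*)^2
+\sum_{j\geq L}\int_{T_j}(d_j^*)^2,\\
\Gamma=\hF^*+\Bigl(\sum_{j\geq L}\cf_{T_j}(d_j^*)^2\Bigr)^{1/2},
\end{gather*}
so that $\|\Gamma\|_{L^2(\R)}\leq2\NN$. From
$\hF=c_j\hp_j+\sum_{l\geq j}d_l\hs_l$, \eqref{eq filter} and the
Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq low}
c_j^*(\xi)\leq2\Gamma(\xi)\qquad(j\geq L,\ |\xi|\leq2\delta2^j).
\end{equation}
Away from zero, the $c_j$ are even square summable in $j$.

\begin{proposition}\label{prop high}
If $L$ is sufficiently large and $\NN<\infty$, then
\begin{equation}\label{eq high}
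\sum_{j=L}^N\int_{H_j}(c_j^*)^2\lesssim\NN^2.
\end{equation}
Moreover, if the functions $e_j$ are $2^j$-periodic and vanish on $Z_j$,
then
\begin{equation}\label{eq bessel}
\Bigl\|\sum_{j=L}^Ne_j\hp_j\Bigr\|_2^2
\lesssim\sum_{j=L}^N\int_{H_j}|e_j|^2.
\end{equation}
\end{proposition}

\begin{proof}
Choose $K\geq1$ such that for every $\zeta$,
\[
\sum_{k:\ |\zeta+k|\geq\delta2^K}|\hp(\zeta+k)|^2\leq\tfrac18.
\]
The terms of \eqref{eq high} with $j<L+K$ are $\lesssim\NN^2$ by
\eqref{eq rec}. For $j\geq L+K$, put $M_j=m_jm_{j-1}\cdots m_{j-K+1}$.
Iterating \eqref{eq rec} gives
$c_j^*\leq M_j^*c_{j-K}^*+\sum_{l=j-K}^{j-1}d_l^*$. Hence
\begin{equation}\label{eq step}
\int_{H_j}(c_j^*)^2\leq2\int_{T_{j-K}}w_j\,(c_{j-K}^*)^2
+K2^{K+1}\sum_{l=j-K}^{j-1}\int_{T_l}(d_l^*)^2,
\end{equation}
where $w_j(\xi)$ is the sum of $M_j^*(\xi')^2$ over the points
$\xi'\in H_j$ congruent to $\xi$ modulo $2^{j-K}$. There are at most $2^K$
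such points.

We bound $w_j$ in two ways. Since $\hp_{j-K}=M_j\hp_j$, we have
\[
|M_j(\xi')|^2=\sum_k\bigl|\hp\bigl(2^K(2^{-j}\xi'+k)\bigr)\bigr|^2.
\]
As $\xi'$ and $k$ vary, the arguments on the right are distinct, are
congruent modulo $1$, and have modulus at least $\delta2^K$. So
$\sum_{\xi'}|M_j(\xi')|^2\leq\frac18$. Since $m$ is uniformly continuous
and $K$ is fixed, $w_j\leq\frac14$ everywhere once $L$ is large.

Now suppose that $\xi\in Z_{j-K}$. Then $\xi\notin H_j$, so each $\xi'$
differs from $\xi$ by an odd multiple of $2^{l-1}$ for some $l$ with
$j-K<l\leq j$. For this $l$ we have
$|m_l(\xi'+\theta)|=|\mu_l(\xi+\theta)|$. Thus
$w_j(\xi)\leq2^K\sum_{l=j-K+1}^j\mu_l^*(\xi)^2$, and \eqref{eq leak1} and
\eqref{eq low} give
\[
\sum_{j=L+K}^N\int_{Z_{j-K}}w_j\,(c_{j-K}^*)^2
\lesssim\|\Gamma\|_2^2\lesssim\NN^2.
\]
Summing \eqref{eq step}, we see that the left side of \eqref{eq high},
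which is finite, is at most half of itself plus $C\NN^2$. This proves
\eqref{eq high}.

The same argument, with $|\hF|$, $|c_j|$ and $|d_j|$ in place of their
starred versions, applies to every $F\in V_N$. It gives
$\sum_{j=L}^N\int_{H_j}|c_j|^2\lesssim\|F\|_2^2$. Since
$\ip{e_j\hp_j}{\hF}=\int_{H_j}e_j\overline{c_j}$, \eqref{eq bessel}
follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}]
Let $F\in\BB\cap(V_N\ominus V_L)$. Then $c_L=0$. Since $[\nu_F]<\infty$,
each $d_j$ has an absolutely convergent Fourier series. Split the
coefficients according to the set $I_n$ that contains $2^{-j}k$, and apply
\eqref{eq bern} and Minkowski's inequality. This gives
\begin{equation}\label{eq N}
\NN\lesssim\|F\|_\BB+[\nu_F].
\end{equation}

Fix $n\geq1$ and $|\theta|\leq2^{-n}$. Write $\tau G=G(\cdot+\theta)$,
$\nabla G=\tau G-G$ and $\rho=2^{-n/2}\eta_{n+L}$. For $L<j\leq N$, put
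\[
e_j=(\nabla m_j)\,\tau c_{j-1}+(\nabla\mu_j)\,\tau d_{j-1}.
\]
By \eqref{eq rec}, $\tau c_j=m_j\tau c_{j-1}+\mu_j\tau d_{j-1}+e_j$.
Multiply by $\hp_j$ and sum over $j$. The sum telescopes, and since
$\hF=c_N\hp_N=\sum_jd_j\hs_j$, we obtain
\begin{equation}\label{eq identity}
\nabla\hF=\sum_{j\geq L}(\nabla d_j)\hs_j+\sum_{j=L+1}^Ne_j\hp_j
+(\tau c_N)\nabla\hp_N.
\end{equation}
We claim that
\begin{equation}\label{eq claim}
\Bigl\|\sum_{j=L+1}^Ne_j\hp_j\Bigr\|_2\lesssim\rho\,\NN.
\end{equation}

Let $J$ range over the intervals $[i/2,(i+1)/2)$, $i\in\Z$. Each $Z_j$ and
each $H_j$ with $j\geq L$ is a union of such intervals. We shall use three
facts:
\begin{gather}
\sup_J|\tau G|\leq\inf_JG^*\qquad\text{for continuous }G,\label{eq f1}\\
\int_{T_j}\bigl(|\nabla m_j|^2+|\nabla\mu_j|^2\bigr)\lesssim\rho^2
\qquad(j\geq L),\label{eq f2}\\
\sum_{j\geq L:\ J\subseteq Z_j}\int_J
\bigl(|\nabla\widetilde m_j|^2+|\nabla\mu_j|^2\bigr)\lesssim\rho^2.
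\label{eq f3}
\end{gather}
The first holds because $|\theta|\leq\frac12$. The second holds because
$2^j\omega_{n+j}(G)^2\lesssim2^{-n}\eta_{n+j}^2$ for $G\in\DD$. The third
is Proposition~\ref{prop leak}, rescaled by the least $j$ in the sum.

We split each $e_j$ periodically into its parts on $H_j$ and on $Z_j$, and
begin with the former. By \eqref{eq f1} and \eqref{eq f2},
\[
\int_{H_j}|\nabla\mu_j|^2|\tau d_{j-1}|^2
\lesssim\rho^2\int_{T_{j-1}}(d_{j-1}^*)^2.
\]
A point of $H_j$ is either congruent modulo $2^{j-1}$ to a point of
$H_{j-1}$, or congruent modulo $2^j$ to a point of $Z_{j-1}+2^{j-1}$.
Since $m_j(\xi+2^{j-1})=\widetilde m_j(\xi)$, we likewise have
\[
\int_{H_j}|\nabla m_j|^2|\tau c_{j-1}|^2
\lesssim\rho^2\int_{H_{j-1}}(c_{j-1}^*)^2
+\int_{Z_{j-1}}|\nabla\widetilde m_j|^2|\tau c_{j-1}|^2.
\]
By \eqref{eq low}, \eqref{eq f1} and \eqref{eq f3}, the sum over $j$ of
the last integrals is
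$\lesssim\rho^2\sum_J\inf_J\Gamma^2\lesssim\rho^2\NN^2$. Together with
\eqref{eq high}, this gives $\sum_j\int_{H_j}|e_j|^2\lesssim\rho^2\NN^2$.
By \eqref{eq bessel}, the parts on the sets $H_j$ satisfy
\eqref{eq claim}.

For the remaining parts, define $h_j\in L^2(\R)$ by
$\widehat h_j=\cf_{Z_j}e_j/\hp_j$, and put $Y=\sum_j|\widehat h_j|$. By
\eqref{eq proj}, the function to be estimated is the Fourier transform of
\[
\sum_jP_jh_j=\sum_jh_j-\sum_{l>L}Q_l\Bigl(\sum_{j\leq l}h_j\Bigr).
\]
The spectrum of $\sum_{j\leq l}h_j$ lies in the single period $T_l$. So
the $l$th term on the right has squared norm at most $\int Y^2|\hs_l|^2$.
These terms are orthogonal, and \eqref{eq filter} gives
$\|\sum_jP_jh_j\|_2\leq2\|Y\|_2$.

On $Z_j$, both $m_j$ and $\tau m_j$ are real and at least $\frac12$. From
$|m|^2+|\mu|^2=1$ we get $|\nabla m_j|\leq2\mu_j^*|\nabla\mu_j|$ there. By
the Cauchy--Schwarz inequality,
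\[
Y^2\lesssim\Bigl(\sum_j\cf_{Z_j}|\nabla\mu_j|^2\Bigr)
\Bigl(\sum_j\cf_{Z_j}
\bigl((\mu_j^*)^2|\tau c_{j-1}|^2+|\tau d_{j-1}|^2\bigr)\Bigr).
\]
Points of $Z_j$ lie in $T_{j-1}$ and satisfy $|\xi|\leq2\delta2^{j-1}$. So
on each $J$ the second factor is $\lesssim\inf_J\Gamma^2$, by
\eqref{eq leak1}, \eqref{eq low} and \eqref{eq f1}. By \eqref{eq f3}, the
integral of the first factor over $J$ is $\lesssim\rho^2$. Hence
$\|Y\|_2\lesssim\rho\NN$, and \eqref{eq claim} is proved.

We may increase $N$ without changing $F$ or $\NN$. The squared norm of the
last term of \eqref{eq identity} is at most
\[
\|F\|_2^2\,\sup_\xi\sum_k|\hp(\xi+2^{-N}\theta+k)-\hp(\xi+k)|^2,
\]
which tends to $0$ as $N\to\infty$. The first term on the right of
\eqref{eq identity} has squared norm
$\int|e^{2\pi i\theta x}-1|^2\,d\nu_F(x)$. Taking suprema over $\theta$
and using \eqref{eq N}, we conclude that
\[
|\omega_n(\hF)-\omega_n(\nu_F)|
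\lesssim2^{-n/2}\eta_{n+L}\bigl(\|F\|_\BB+[\nu_F]\bigr).
\]
The measures $|F|^2dx$ and $\nu_F$ have the same total mass. So the right
sides of \eqref{eq besov} for these two measures differ by at most
$C\sum_{n>L}\eta_n$ times their sum. Both are finite, and it remains only
to fix $L$ so large that $C\sum_{n>L}\eta_n\leq\frac12$.
\end{proof}

\section{Unconditional convergence in $L^p$}\label{sec Lp}

We pass from the Beurling algebra to $L^p$ by a good-$\lambda$ inequality
in which the $P_j$ take the place of conditional expectations. The
projections play this role already in Wojtaszczyk's proof \cite{W}, and
the form of the argument is that used by Auscher, Coulhon, Duong and
Hofmann \cite{ACDH} for operators without regular kernels.

\begin{theorem}\label{thm Lp}
If $\Phi$ is an integrable gauge and $(\varphi,\psi)$ is a $\Phi$-bounded
multiresolution pair, then $\{\psi_{j,k}\}$ is an unconditional basis of
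$L^p(\R)$ for every $1<p<\infty$.
\end{theorem}

\begin{proof}
Let $L$ be as in Theorem~\ref{thm B}, and let $g\in\BB$ and $N>L$. By
\eqref{eq single}, the functions $\sum_{L\leq j<N}Q_j^\epsilon g$ and
$(P_N-P_L)g$ lie in $\BB\cap(V_N\ominus V_L)$. Their wavelet coefficients
have the same moduli. Therefore
\[
\Bigl\|\sum_{L\leq j<N}Q_j^\epsilon g\Bigr\|_\BB
\approx\|(P_N-P_L)g\|_\BB\lesssim\|g\|_\BB.
\]
By \eqref{eq single} we may add the levels $0\leq j<L$. For a finite set
$\Lambda\subseteq\Z^2$, let
\[
U_\Lambda f=\sum_{(j,k)\in\Lambda}\ip{f}{\psi_{j,k}}\psi_{j,k}.
\]
Averaging two choices of signs shows that the self-adjoint operators
$U_\Lambda-P_0U_\Lambda$ are bounded on $\BB$, uniformly in $\Lambda$. So
for $f\in L^2(\R)$ and $g\in L^2[0,1]$,
\[
|\ip{U_\Lambda f-P_0U_\Lambda f}{g}|
\lesssim\|g\|_2\sup_{n\geq0}2^{-n/2}\|f\cf_{I_n}\|_2.
\]

Let $M$ be the uncentered Hardy--Littlewood maximal operator, and put
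$M_2f=(M|f|^2)^{1/2}$ and $G=U_\Lambda f$. Dyadic dilations permute the
wavelets, and integer translations permute those with $j\geq0$. Hence the
last estimate implies that for each dyadic interval $I$ of length
$2^{-j}$,
\begin{equation}\label{eq osc}
\frac1{|I|}\int_{3I}|G-P_jG|\lesssim\inf_IM_2f,
\end{equation}
where $3I$ is the union of $I$ and its two neighbors. The bound on the
kernel of $P_j$ gives
\begin{equation}\label{eq max}
|P_jG(y)|\leq C_0\,MG(x)\qquad(x,y\in3I).
\end{equation}

Let $I$ be a maximal dyadic interval in the open set $\{MG>\lambda\}$,
which has finite measure, and let $|I|=2^{-j}$. The parent of $I$ contains
a point at which $MG\leq\lambda$. By \eqref{eq max},
$|P_jG|\leq C_0\lambda$ on $3I$. Moreover, the average of $|G|$ over any
interval that meets $I$ and is not contained in $3I$ is at most
$3\lambda$. So at a point of $I$ where $MG>(C_0+3)\lambda$, we have
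$M((G-P_jG)\cf_{3I})>\lambda$. If $\inf_IM_2f\leq\gamma\lambda$, then
\eqref{eq osc} and the weak type $(1,1)$ inequality show that such points
have measure $\lesssim\gamma|I|$. Summing over $I$, we get
\[
|\{MG>(C_0+3)\lambda\}|
\leq C\gamma\,|\{MG>\lambda\}|+|\{M_2f>\gamma\lambda\}|
\]
for all $\gamma,\lambda>0$.

Let $2<p<\infty$. Since $\Lambda$ is finite, $\|MG\|_p<\infty$. We
integrate against $\lambda^{p-1}d\lambda$ and choose $\gamma$ small. This
yields
\[
\|U_\Lambda f\|_p\leq C_p\|M_2f\|_p\leq C_p'\|f\|_p,
\]
uniformly in $\Lambda$. By duality the $U_\Lambda$ are uniformly bounded
on $L^p$ for $1<p<2$ as well. If $f\in L^1\cap L^\infty$, then
$U_\Lambda f\to f$ in $L^2$ as $\Lambda$ increases to $\Z^2$, and the
$U_\Lambda f$ are bounded in each $L^q$, $1<q<\infty$. By H\"older's
inequality they converge to $f$ in $L^p$. Such $f$ are dense, so
$U_\Lambda f\to f$ for every $f\in L^p$. The coefficients are unique
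because $\psi\in L^{p'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
As noted above, (i)$\Rightarrow$(ii) is \cite[Theorem~2.1(i)]{KKR1},
proved in \cite{KKR2}. Theorem~\ref{thm Lp} gives (i)$\Rightarrow$(iv).
The implications (ii)$\Rightarrow$(iii) and (iv)$\Rightarrow$(v) are
immediate.

Suppose that (i) fails, and take the pair of Theorem~\ref{thm decay}.
Property (a) contradicts (iii). Since $\Phi(t)\lesssim(1+t)^{-1}$, the
wavelet belongs to $L^{p'}$ for every $1<p<\infty$. If $\{\psi_{j,k}\}$
were an unconditional basis of $L^p$, its coefficient functionals would
therefore be the inner products with the $\psi_{j,k}$. The bounded
projection onto the terms with $j<0$ would then agree with $P_0$ on
$L^2\cap L^p$. By (b) this is impossible for $p\neq2$, so (v) fails too.
\end{proof}

\begin{remark}
When $\Phi$ is an integrable gauge and $|\varphi|\lesssim\Phi$, the usual
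wavelet built from $\varphi$ satisfies $|\psi|\lesssim\Phi$ automatically.
For that wavelet, Theorem~\ref{thm Lp} thus needs a hypothesis only on the
scaling function. Condition \eqref{eq log}, by contrast, is imposed only
on the wavelet. We have not determined whether the logarithm can be
removed when nothing is assumed about $\varphi$, nor whether
Theorem~\ref{thm Lp} holds for integrable decreasing majorants that lie
below no integrable gauge.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACDH} P.~Auscher, T.~Coulhon, X.~T. Duong and S.~Hofmann,
\emph{Riesz transform on manifolds and heat kernel regularity},
Ann. Sci. \'Ecole Norm. Sup. \textbf{37} (2004), 911--957.

\bibitem{Be} A.~Beurling, \emph{Construction and analysis of some
convolution algebras}, Ann. Inst. Fourier \textbf{14} (1964), 1--32.

\bibitem{DL} X.~Dai and D.~R. Larson, \emph{Wandering vectors for unitary
systems and orthogonal wavelets}, Mem. Amer. Math. Soc. \textbf{134}
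(1998), no.~640.

\bibitem{DLS} X.~Dai, D.~R. Larson and D.~M. Speegle, \emph{Wavelet sets
in $\R^n$}, J. Fourier Anal. Appl. \textbf{3} (1997), 451--456.

\bibitem{G} G.~Gripenberg, \emph{Wavelet bases in $L^p(\R)$}, Studia Math.
\textbf{106} (1993), 175--187.

\bibitem{HW} E.~Hern\'andez and G.~Weiss, \emph{A first course on
wavelets}, CRC Press, Boca Raton, 1996.

\bibitem{KKR1} S.~E. Kelly, M.~A. Kon and L.~A. Raphael, \emph{Pointwise
convergence of wavelet expansions}, Bull. Amer. Math. Soc. \textbf{30}
(1994), 87--94.

\bibitem{KKR2} S.~E. Kelly, M.~A. Kon and L.~A. Raphael, \emph{Local
convergence for wavelet expansions}, J. Funct. Anal. \textbf{126} (1994),
102--138.

\bibitem{LPT} L.-H. Lim, J.~A. Packer and K.~F. Taylor, \emph{A direct
integral decomposition of the wavelet representation}, Proc. Amer. Math.
Soc. \textbf{129} (2001), 3057--3067.

\bibitem{Me} Y.~Meyer, \emph{Wavelets and operators}, Cambridge University
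Press, Cambridge, 1992.

\bibitem{O} A.~M. Olevskii, \emph{Fourier series with respect to general
orthogonal systems}, Springer, Berlin, 1975.

\bibitem{P} W.~Pompe, \emph{Unconditional biorthogonal wavelet bases in
$L^p(\R^d)$}, Colloq. Math. \textbf{92} (2002), 19--34.

\bibitem{T} T.~Tao, \emph{On the almost everywhere convergence of wavelet
summation methods}, Appl. Comput. Harmon. Anal. \textbf{3} (1996),
384--387.

\bibitem{W} P.~Wojtaszczyk, \emph{Wavelets as unconditional bases in
$L_p(\R)$}, J. Fourier Anal. Appl. \textbf{5} (1999), 73--85.

\end{thebibliography}

\end{document}
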